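# A short proof of the Fischer–Pommersheim theorem on sum–integral interpolators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer and Pommersheim obtain a local Euler–Maclaurin formula for lattice polytopes from a squarefree expansion of the Todd series. We give a short proof of their theorem. Its main step, the additivity of the coefficients under subdivision of cones, is a limiting case of the local formula itself: apply the formula to a cone plus a small zonotope, and shrink the zonotope to a point. The argument also works for arbitrary choices of complements, and it extends the construction to rational polytopes.

## 1. The theorem

Let $V$ be an $n$-dimensional real vector space with a lattice $M$, and let $W$ be the dual space, with dual lattice $N$. We regard elements of $V$ as linear functions on $W_{\mathbb C}$. All polyhedra are rational, and cones in $W$ are pointed. We write $G\le L$ if $G$ is a face of $L$. A cone is *basic* if it is generated by part of a basis of $N$. A *subdivision* of $L$ is a fan with support $L$.

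For a polyhedron $P\subset V$ without lines, put
$$S(P)=\sum_{x\in P\cap M}e^{-x},\qquad I(P)=\int_P e^{-x}\,dx .$$
The measure on the affine span of $P$ is normalized by the parallel sublattice of $M$. Both expressions extend to meromorphic functions on $W_{\mathbb C}$. The inner normal cone of $P$ at a face $F$ is $C(P,F)$.

A *complement map* $\Psi$ assigns to each cone $L$ in some family a subspace $\Psi(L)\subset V$ such that $V=\Psi(L)\oplus L^\perp$, and it preserves inclusions. A basic cone is *generic* if all its faces belong to the family. A non-basic cone is generic if it has a subdivision into generic basic cones. A polytope is generic if its normal cones are.

We make explicit a convention that is tacit in [FP2].

> **(C)** If $G$ is a generic cone or a face of one, then all generic basic cones of dimension $\dim G$ in $G$ have the same complement, denoted $\Psi(G)$.

This is automatic if $\Psi$ is *rigid*, meaning that $\Psi(L)$ depends only on the linear span $\operatorname{lin}L$. That covers inner products, flags, and all complement maps in [GP, FP1]. It is also automatic if $\Psi$ is defined on the cones $G$ in question. The proof in [FP2] uses (C) when it applies Proposition 4.6 there, with a single subspace $H$, to all cones of a subdivision. Without (C), the function $\mu$ below can fail to be well defined (Section 5).

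**The construction.** Let $\sigma=\operatorname{Cone}(w_1,\dots,w_k)$ be a generic basic cone with primitive generators $w_i$. For $A\subset[k]=\{1,\dots,k\}$, let $\sigma_A=\operatorname{Cone}(w_i:i\in A)$. Put
$$\Lambda=\mathbb C[[V]],\qquad R=\Lambda[[D_1,\dots,D_k]],\qquad D_A=\prod_{i\in A}D_i,\qquad l_v=\sum_{i=1}^k\langle w_i,v\rangle D_i .$$
Let $J\subset R$ be the ideal generated by all $D_A(l_v-v)$ with $A\subset[k]$ and $v\in\Psi(\sigma_A)$. Expand the Todd series in squarefree monomials:
$$\mathrm{Td}=\prod_{i=1}^k\frac{D_i}{1-e^{-D_i}}\equiv\sum_{A\subset[k]}\lambda_AD_A \pmod J,\qquad \lambda_A\in\Lambda .$$
Set $\mu(\sigma)=\lambda_{[k]}$. For any generic cone $L$, let $\mu(L)$ be the sum of $\mu(\sigma)$ over the maximal cones of a subdivision of $L$ into generic basic cones.

**Theorem 1** ([FP2, Theorem 1]).

(a) *The squarefree expansion exists and is unique. The series $\mu(L)$ does not depend on the subdivision, and it represents a meromorphic function on $W_{\mathbb C}$ that is regular at $0$.*

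(b) *For every generic $n$-dimensional polytope $P$ with vertices in $M$,*
$$S(P)=\sum_{F\le P}\mu(C(P,F))\,I(F).$$

(c) *If a generic cone $L$ has a subdivision with generic maximal cones $L_1,\dots,L_r$, then $\mu(L)=\sum_i\mu(L_i)$.*

## 2. Earlier proofs, and what is new

McMullen [McM] proved that local formulas for counting lattice points exist. Morelli [Mo] and Pommersheim and Thomas [PT] constructed such formulas, the latter using the complement maps of Thomas [Th]. For the Euler–Maclaurin version there are three main approaches.

* **Recursion.** For an inner product, Berline and Vergne [BV1] define the coefficients recursively, so that (b) follows from Brion's theorem. They prove additivity by reducing to a hyperplane cut and analysing the faces case by case. Barvinok [Ba] gives a textbook account of their formula. Garoufalidis and Pommersheim [GP] extend their method to rigid complement maps.
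* **Renormalization.** For an inner product, Guo, Paycha and Zhang [GPZ] and Berline and Vergne [BV2] obtain the coefficient as the holomorphic part of an exponential sum. This gives additivity, but it requires a decomposition theorem for germs with linear poles. Formula (b) then needs a further coalgebra or residue argument.
* **Squarefree expansion.** Fischer and Pommersheim introduced the construction above using toric intersection theory [FP1]. Their combinatorial proof [FP2] uses differential operators on perturbed cones, a rewriting algorithm, and complement maps induced on subspaces. It also needs an identity modulo lines for the stars of a fan, proved by polar duality, and a separate argument for regularity.

The proof below consists of three lemmas. Lemma 1 is the recursion of [BV1, GP] together with its standard consequence. Two points are, to my knowledge, new.

1. **Additivity follows from Lemma 1 by taking a limit** (Lemma 2). For example, cut off the corner of a plane cone by a short edge. As the edge shrinks, its integral tends to $0$ and its endpoints merge, so their coefficients add up to the coefficient of the corner. This argument works in every dimension. It replaces the case analysis, the decomposition theorem and the star identity of the three approaches above.
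2. **Lemmas 1 and 2 need no monotonicity of the complements.** We may therefore cut cones along any hyperplanes, without asking whether the pieces are generic.

Lemma 3 identifies the recursion with the squarefree expansion and gives regularity at the same time. The substitutions it uses appear in [FP2, §§4, 7], and a similar division argument appears in [BV2, §4.2]. We do not assume any result about interpolators from these papers.

Section 4 gives two extensions. One removes monotonicity and genericity altogether. The other extends the squarefree construction to rational polytopes, which was left open in [FP2, §1.5].

## 3. Proof of Theorem 1

We quote two classical theorems, both also used in [FP2]. They are stated in this form in [BV1, §3].

* **Lawrence's theorem** [La, KP]. If we set $S(P)=0$ whenever $P$ contains a line, then $S$ respects linear relations among indicator functions of polyhedra.
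* **Brion's theorem** [Br]. For a vertex $v$ of $P$, let $P_v=v+\mathbb R_{\ge0}(P-v)$. If $P$ contains no line, then $S(P)=\sum_vS(P_v)$ and $I(P)=\sum_vI(P_v)$, summed over the vertices.

We also use an elementary fact. The face of a Minkowski sum on which a linear form is minimal is the sum of the corresponding faces of the summands. Hence the normal fan of the sum is the common refinement of their normal fans.

### 3.1. The recursion

For a cone $L\subset W$, let $L^\vee$ be its dual cone in $(\operatorname{lin}L)^*=V/L^\perp$. The lattice in this space is the image of $M$. The face of $L^\vee$ with normal cone $G\le L$ is $L^\vee\cap G^\perp$.

For **every** cone $L$, choose an **arbitrary** linear projection $\pi_L$ of $W$ onto $\operatorname{lin}L$. Define meromorphic functions $\nu(L)$ on $W_{\mathbb C}$ by requiring $\nu(L)=\nu(L)\circ\pi_L$ and
$$S(L^\vee)=\sum_{G\le L}\nu(G)\,I(L^\vee\cap G^\perp)\qquad\text{on }(\operatorname{lin}L)_{\mathbb C}. \tag{1}$$
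Each $\nu(G)$ can be restricted to this subspace, because $\pi_G$ maps $\operatorname{lin}L$ onto $\operatorname{lin}G$. The term $G=L$ is $\nu(L)$ itself. So these conditions define $\nu(L)$ by induction on $\dim L$, starting from $\nu(\{0\})=1$. The result depends only on the projections $\pi_G$ with $G\le L$.

**Lemma 1.** *For every $n$-dimensional polyhedron $P$ without lines,*
$$\sum_{v\text{ vertex}}e^{-v}\,S\big(C(P,v)^\vee\big)=\sum_{F\le P}\nu(C(P,F))\,I(F). \tag{2}$$

*Proof.* The faces of $P_v=v+C(P,v)^\vee$ are the cones $F_v$, where $F$ runs over the faces of $P$ containing $v$. Multiplying (1) for $L=C(P,v)$ by $e^{-v}$ therefore gives
$$e^{-v}S\big(C(P,v)^\vee\big)=\sum_{F\ni v}\nu(C(P,F))\,I(F_v).$$
Sum over $v$ and apply Brion's theorem to each $I(F)$. ∎

### 3.2. Additivity

For a subdivision $\Sigma$ of $L$ and a face $G\le L$, put
$$\nu_\Sigma(G)=\sum_{\substack{\tau\in\Sigma,\ \tau\subset G\\ \dim\tau=\dim G}}\nu(\tau).$$
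Call $\Sigma$ *compatible* if $\pi_\tau=\pi_G$ for all the pairs $(\tau,G)$ occurring in these sums.

**Lemma 2.** *If $\Sigma$ is a compatible subdivision of $L$, then $\nu(L)=\nu_\Sigma(L)$.*

*Proof.* **Case 1: $\Sigma$ is cut out of $L$ by hyperplanes $m_1^\perp,\dots,m_r^\perp$, with $m_j\in M$.**

We use induction on $\dim L$, the case $L=\{0\}$ being trivial. Both sides factor through $\pi_L$. We may therefore restrict all functions and projections to $\operatorname{lin}L$, and assume that $\operatorname{lin}L=W$.

Let $Z=\sum_j[0,m_j]$. For rational $t>0$, the polyhedron $L^\vee+tZ$ has normal fan $\Sigma$. Apply (2) to it and let $t\to0$. We evaluate at a fixed point in the interior of $L$, away from the poles of the functions $\nu(\tau)$ and $S(\sigma^\vee)$, where $\tau\in\Sigma$ and $\sigma\in\Sigma$ is maximal. All the integrals converge there.

*The left side.* The vertices tend to $0$, so the limit is $\sum_\sigma S(\sigma^\vee)$, summed over the maximal cones of $\Sigma$. This equals $S(L^\vee)$, as we see by making the cuts one at a time. If $m^\perp$ cuts a cone $C$ into two $n$-dimensional cones $C_\pm$, then the cones $C_\pm^\vee=C^\vee\pm\mathbb R_{\ge0}m$ have intersection $C^\vee$ and union $C^\vee+\mathbb Rm$. The union contains a line, so Lawrence's theorem gives $S(C_+^\vee)+S(C_-^\vee)=S(C^\vee)$.

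*The right side.* The face with normal cone $\tau$ has the form $F+tE$. Here $E$ is a face of $Z$ independent of $t$, and $F=L^\vee\cap G^\perp$, where $G$ is the smallest face of $L$ containing $\tau$. Fix $p\in E$. The translates $F+t(E-p)$ are full-dimensional in $\tau^\perp$, and they decrease to $F$ as $t\to0$. By dominated convergence, $I(F+tE)$ tends to $I(F)$ if $F$ is full-dimensional in $\tau^\perp$, that is, if $\dim\tau=\dim G$. Otherwise it tends to $0$.

In the limit we obtain
$$S(L^\vee)=\sum_{G\le L}\nu_\Sigma(G)\,I(L^\vee\cap G^\perp). \tag{3}$$
This holds on a nonempty open subset of $W$, and hence identically. By induction, $\nu_\Sigma(G)=\nu(G)$ for $G\ne L$. Comparing (3) with (1) gives $\nu_\Sigma(L)=\nu(L)$.

**Case 2: $\Sigma$ is arbitrary.**

Cut $L$ by the facet hyperplanes of all maximal cones of $\Sigma$, obtaining a refinement $\Sigma'$ of $\Sigma$. Whenever $\tau'\in\Sigma'$ lies in a cone $\tau\in\Sigma$ of the same dimension, reset $\pi_{\tau'}$ to be $\pi_\tau$. This does not alter the projection of any cone of $\Sigma$ or any face of $L$, so $\nu(L)$ and $\nu_\Sigma(L)$ are unchanged.

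Now $\Sigma'$ induces a compatible subdivision of each cone of $\Sigma$. Since $\Sigma$ is compatible, $\Sigma'$ is also a compatible subdivision of $L$. By Case 1, both $\nu(L)$ and $\nu_\Sigma(L)$ equal $\nu_{\Sigma'}(L)$. ∎

### 3.3. Basic cones

Let $\sigma=\operatorname{Cone}(w_1,\dots,w_k)$ be basic, and write the points of $\operatorname{lin}\sigma$ as $\sum x_iw_i$. Then $S(\sigma^\vee)=\prod_i(1-e^{-x_i})^{-1}$ and $I(\sigma^\vee\cap\sigma_A^\perp)=\prod_{i\notin A}x_i^{-1}$. Multiplied by $x_1\cdots x_k$, the recursion (1) reads
$$\prod_{i=1}^k\frac{x_i}{1-e^{-x_i}}=\sum_{A\subset[k]}\nu(\sigma_A)\prod_{i\in A}x_i\qquad\text{on }(\operatorname{lin}\sigma)_{\mathbb C}. \tag{4}$$

**Lemma 3.** *Let $\sigma$ be a generic basic cone, and suppose that $\ker\pi_G=\Psi(G)^\perp$ for all $G\le\sigma$. Then every $Q\in R$ has a unique squarefree expansion modulo $J$. For $Q=\mathrm{Td}$, the coefficient $\lambda_A$ converges near $0$ and equals $\nu(\sigma_A)$ there.*

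*Proof.* For $T\subset[k]$, define $x_i^T\in V$ by $\pi_{\sigma_T}(y)=\sum_{i=1}^k x_i^T(y)\,w_i$. Thus $x_i^T=0$ for $i\notin T$, and $(x_i^T)_{i\in T}$ is the basis of $\Psi(\sigma_T)$ dual to $(w_i)_{i\in T}$. Let $\varepsilon_T\colon R\to\Lambda$ be the substitution $D_i\mapsto x_i^T$.

*Existence.* The series $Q-\varepsilon_T(Q)$ lies in the ideal generated by the elements $D_i-x_i^T$. For $i\notin T$, this element is $D_i$. For $i\in T$ and $v=x_i^T$, it equals $l_v-v$ modulo the $D_j$ with $j\notin T$. Hence
$$D_TQ\ \in\ \varepsilon_T(Q)\,D_T+J+\sum_{j\notin T}D_{T\cup\{j\}}R .$$
Start with $T=\emptyset$ and apply this repeatedly to the terms of the last sum. After $k+1$ rounds we have a squarefree expansion. The same argument works in the ring of convergent power series, so a convergent $Q$ has an expansion with convergent coefficients.

*Uniqueness.* The map $\varepsilon_T$ kills every generator $D_A(l_v-v)$ of $J$. Indeed, if $A\not\subset T$ it kills $D_A$. If $A\subset T$, then $v\in\Psi(\sigma_T)$, so $\varepsilon_T(l_v)=v$. Thus $Q\equiv\sum\lambda_AD_A$ implies
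$$\varepsilon_T(Q)=\sum_{A\subset T}\lambda_A\prod_{i\in A}x_i^T\qquad\text{for all }T\subset[k]. \tag{5}$$
This system is triangular with nonzero diagonal, so it determines the $\lambda_A$.

*Identification.* Take (4) for the cone $\sigma_T$ and compose it with $\pi_{\sigma_T}$. For $A\subset T$ we have $\pi_{\sigma_A}\pi_{\sigma_T}=\pi_{\sigma_A}$, because $\Psi$ preserves inclusions. The result is therefore (5) for $Q=\mathrm{Td}$, with $\nu(\sigma_A)$ in place of $\lambda_A$. That system has only one solution in meromorphic germs at $0$, so $\lambda_A=\nu(\sigma_A)$. ∎

### 3.4. Conclusion

If $G$ is a generic cone or a face of one, let $\pi_G$ be the projection with kernel $\Psi(G)^\perp$. Choose the other projections arbitrarily. By (C), every subdivision of a generic cone with generic maximal cones is compatible.

By Lemma 3, squarefree expansions exist and are unique, and on generic basic cones $\mu$ equals $\nu$ and is regular at $0$. By Lemma 2, the sum defining $\mu(L)$ equals $\nu(L)$ for every choice of subdivision. This proves (a), and (c) is then Lemma 2.

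If $P$ has vertices in $M$, the left side of (2) is $\sum_vS(P_v)$, which equals $S(P)$ by Brion's theorem. This proves (b). ∎

## 4. Two extensions

**Theorem 2.** *Choose any projection of $W$ onto each rational subspace, and let $\pi_L$ be the one chosen for $\operatorname{lin}L$. Then $\nu(L)$ is regular at $0$ for every cone $L$, and $\nu$ satisfies the formula in Theorem 1(b) for every $n$-dimensional lattice polytope. Moreover, $\nu(L)=\sum\nu(L_i)$ whenever $L$ is a finite union of cones $L_i$ of dimension $\dim L$ with disjoint relative interiors.*

*Proof.* The formula follows from Lemma 1 and Brion's theorem. Every subdivision is now compatible. For additivity, cut by the facet hyperplanes of all the $L_i$, and apply Lemma 2 to $L$ and to each $L_i$.

Every cone has a basic subdivision [Fu, §2.6], so it suffices to prove regularity for a basic cone $\sigma$. By (4), on $(\operatorname{lin}\sigma)_{\mathbb C}$,
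$$x_1\cdots x_k\,\nu(\sigma)=\prod_{i=1}^k\frac{x_i}{1-e^{-x_i}}-\sum_{A\subsetneq[k]}\nu(\sigma_A)\prod_{i\in A}x_i .$$
By induction on $k$, the right side is holomorphic near $0$. It vanishes on each hyperplane $x_j=0$, by (4) for the corresponding facet of $\sigma$. Hence it is divisible by $x_1\cdots x_k$. (This is the residue argument of [BV1].) ∎

For a rational point $s\in V$, define $\mu_s$ by the construction of Section 1, with $\mathrm{Td}$ replaced by
$$\mathrm{Td}_s=\prod_{i=1}^k\frac{D_i\,e^{-\theta_iD_i}}{1-e^{-D_i}},\qquad \theta_i=\lceil\langle w_i,s\rangle\rceil-\langle w_i,s\rangle .$$

**Theorem 3.** *Parts (a) and (c) of Theorem 1 hold for $\mu_s$. If $P$ is a generic $n$-dimensional rational polytope, and $s_F$ is any rational point of the face $F$, then*
$$S(P)=\sum_{F\le P}\mu_{s_F}(C(P,F))\,I(F).$$

*Proof.* As in [BV1], define $\nu_s$ by (1), with $S(L^\vee)$ replaced by $e^{s}S(s+L^\vee)$. Lemmas 1–3 use only two properties of $S(L^\vee)$: its additivity under a hyperplane cut, and its value on basic cones. The first holds for $e^sS(s+L^\vee)$ by the same argument, with all four dual cones translated by $s$. The value on a basic cone is now $\prod_ie^{-\theta_ix_i}/(1-e^{-x_i})$, which corresponds to $\mathrm{Td}_s$. So $\mu_s=\nu_s$ on generic cones, and (a) and (c) follow.

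At each vertex $v$ of $P$, the recursion with $s=v$ gives
$$S(P_v)=\sum_{F\ni v}\nu_v(C(P,F))\,I(F_v).$$
By induction on $\dim G$, the function $\nu_s(G)$ depends only on $s$ modulo $G^\perp$. Hence $\nu_v(C(P,F))=\nu_{s_F}(C(P,F))$. Sum over $v$ and apply Brion's theorem. ∎

## 5. The role of convention (C)

The following example shows that (C) cannot simply be omitted.

Let $N=\mathbb Z^4$, with standard basis $\mathbf e_1,\dots,\mathbf e_4$. Let $L$ be the three-dimensional cone over the square $[0,1]^2\times\{(1,0)\}$. The two diagonals of the square give basic subdivisions $\Delta$ and $\Delta'$ of $L$. The vector $z=(1,2,4,0)$ lies in the relative interior of $L$ and on neither diagonal plane. Put $\Psi(\{0\})=0$, and define $\Psi$ on the other cones $\tau\in\Delta\cup\Delta'$ by
$$\Psi(\tau)^\perp=\begin{cases}\operatorname{span}(\mathbf e_4,z,\mathbf e_2)&\text{if }\dim\tau=1,\\ \operatorname{span}(\mathbf e_4,z)&\text{if }\dim\tau=2,\\ \mathbb R\,\mathbf e_4&\text{if }\dim\tau=3,\ \tau\in\Delta,\\ \mathbb R\,(\mathbf e_4-z)&\text{if }\dim\tau=3,\ \tau\in\Delta'.\end{cases}$$
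This is a complement map. Lemma 3 does not use (C), so $\mu=\nu$ on each of these cones. In particular, the value of $\mu(L)$ computed from $\Delta$ is invariant under translation along $\mathbf e_4$.

For a maximal cone $\sigma\in\Delta'$ and a general point $y\in\operatorname{lin}L$, we have $\mu(\sigma)(y+t\mathbf e_4)=\mu(\sigma)(y+tz)$. Along the line $y+tz$, the functions $\mu(\sigma_A)$ with $A\ne[3]$ are constant, and every $|x_i|$ tends to infinity with $|t|$. Dividing (4) by $x_1x_2x_3$ shows that $\mu(\sigma)-\prod_i(1-e^{-x_i})^{-1}$ tends to $0$ along this line.

The vector $z$ lies in exactly one maximal cone of $\Delta'$, and $-z$ lies in none. So the value of $\mu(L)(y+t\mathbf e_4)$ computed from $\Delta'$ tends to $1$ as $t\to+\infty$ and to $0$ as $t\to-\infty$. The two subdivisions therefore give different functions.

**Remark.** Suppose that $\Psi$ violates (C), but that $\mu$ is nevertheless independent of the subdivision. Then regularity still follows from Lemma 3, and Theorem 1(b) still holds. To see this, take a generic basic subdivision $\Sigma$ of $L=C(P,v)$, with the projections given by $\Psi$, and form $\Sigma'$ as in Case 2 of Lemma 2. Lemma 3 and Case 1, applied to the cones of $\Sigma$, give $\nu_{\Sigma'}(G)=\mu(G)$ for all $G\le L$. The derivation of (3) for an $n$-dimensional cone does not use compatibility, so (3) holds for $\Sigma'$. It is then the identity (1) for $\mu$, which is all that the proof of Lemma 1 needs.
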